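\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\ft}{\mathfrak{t}}

\title{Primary Relations at Non-generic Kinematics in String Theory and Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Ma, Du and Chen showed that cyclic symmetry and one fundamental relation generate all KK and BCJ relations among $N$-point color-ordered tree amplitudes. Their derivation divides by a kinematic factor for each factorization channel, so it leaves out a union of hypersurfaces. We find the exact codimension of the set on which the statement fails, in both string theory and field theory. For $N\ge6$ it is three, and the largest components are the loci where three pairwise disjoint channels are resonant. If the reflection relation is added to the primary relations, the codimension becomes four for $N\ge 8$. We also prove that the complete set of relations leaves exactly $(N-3)!$ independent amplitudes outside a set of codimension $N-2$, whose largest components are the $N$ soft loci. The proof determines the largest families of rank-one local systems on $M_{0,N}$ that have cohomology below the top degree.}

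\keywords{Scattering amplitudes, Gauge symmetry, String theory}

\begin{document}
\maketitle

\section{Introduction}

Color-ordered tree amplitudes obey three kinds of linear relations. Cyclic symmetry leaves $(N-1)!$ of the $N!$ orderings independent. The Kleiss--Kuijf (KK) relations \cite{KK} leave $(N-2)!$, and the Bern--Carrasco--Johansson (BCJ) relations \cite{BCJ} leave $(N-3)!$. For open strings the last two kinds come from worldsheet monodromy \cite{BDV,St}. Field theory proofs of the BCJ relations and of the minimal-basis expansion are given in \cite{FHJ,CDF}. We call all these relations together the \emph{complete system}.

Ma, Du and Chen \cite{MDC} showed that the complete system follows from two \emph{primary relations}. One is cyclic symmetry. The other is the fundamental BCJ relation, which in string theory may be replaced by the fundamental KK relation. Their recursion divides by $\sin(\pi\alpha's_S)$, or by $s_S$ in field theory, where $S$ runs over the factorization channels. We call a channel \emph{resonant} when this factor vanishes. Their result is therefore a statement about kinematics without resonances. It does not say which of these denominators are unavoidable, and it does not cover the multi-particle poles, where the relations still constrain the residues. The same is true of the count $(N-3)!$.

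Some results on special kinematics are known, mostly in other languages. The relations describe the twisted cohomology of the moduli space $M_{0,N}$ \cite{Miz}, and they also define the primitive elements of a free braided algebra. In the latter setting Kharchenko \cite{Kh} proved that the number of solutions lies between $(N-3)!$ and $(N-2)!$. He also showed that it equals $(N-3)!$ if, for some leg $r$, the resonant channels avoiding $r$ have a leg in common. Related constraints were studied by Fr\o nsdal \cite{Fr}. For hyperplane arrangements, Cohen, Dimca and Orlik \cite{CDO} gave a vanishing theorem which Xie \cite{Xie} recently strengthened. In our notation, Xie's criterion gives the count $(N-3)!$ whenever no nonzero non-negative combination of the resonant $s_S$ vanishes identically. These are sufficient conditions, and they do not locate the set where the count changes. That set is known for $N=5$, from the first cohomology of the braid arrangement \cite{Falk,CS}. As for generation, it is known that $U(1)$ decoupling does not give all KK relations for $N\ge7$ \cite{KK,EN}.

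In this paper we determine the codimension and the largest components of both exceptional sets. A leg $b$ is called \emph{soft} if all the pairs $\{b,j\}$ are resonant. Channels are \emph{compatible} if they can be propagators of one tree diagram. Precise definitions are in section~\ref{s2}.

\begin{theorem}\label{T1}
Let $N\ge6$. The following hold in string theory and in field theory, for each of the above choices of primary relations.
\begin{itemize}
\item[(a)] The primary relations fail to generate the complete system at every point where three pairwise disjoint channels are resonant. These loci have codimension three.
\item[(b)] They generate it at all other points, except on a set of codimension at least four. This set contains no point whose resonant channels are pairwise compatible.
\item[(c)] Together with the reflection relation, they generate it outside a set of codimension at least four. They still fail wherever four pairwise disjoint channels are resonant, so this bound is attained for $N\ge8$.
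\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Let $N\ge5$. In both theories the complete system leaves at least $(N-3)!$ independent amplitudes at every point. It leaves more on the $N$ soft loci, which have codimension $N-2$. At all other points it leaves exactly $(N-3)!$, except on a set of codimension at least $N-1$.
\end{theorem}

Thus the excluded set of \cite{MDC}, which has codimension one, is replaced by sets of optimal codimension. The two proofs follow these steps:
\begin{align*}
\text{a relation fails}&\Rightarrow\text{its minimal failing sets of legs are resonant}\\
&\Rightarrow\text{three disjoint or four independent resonances},\\[4pt]
\text{the count jumps}&\Rightarrow\text{a monomial map of $M_{0,N}$ contracts many tangent vectors}\\
&\Rightarrow\text{codimension at least $N-2$}.
\end{align*}

Section~\ref{s2} sets up the relations at a fixed kinematic point. Theorem~\ref{T1} is proved in section~\ref{s3} and Theorem~\ref{T2} in section~\ref{s4}. Section~\ref{s5} summarizes the results and states what remains open.

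\section{The relations at a fixed kinematic point}\label{s2}

\subsection{Kinematics and the momentum kernel}

Let $[N]$ be the set of legs and $s_{ij}=2k_i\cdot k_j$. In string theory we use the variables $w_{ij}=e^{-i\pi\alpha's_{ij}}$. Momentum conservation and $\alpha'm_i^2\in\mathbb Z$ give
\begin{equation}\label{cons}
\prod_{j\ne i}w_{ij}=1\qquad\text{for each }i .
\end{equation}
A kinematic point is any symmetric array of nonzero complex numbers obeying \eqref{cons}. In field theory it is a symmetric complex array with $\sum_{j\neq i}s_{ij}=0$, and we put
\begin{equation}\label{eps}
w_{ij}=1+\epsilon s_{ij},\qquad \epsilon^2=0 .
\end{equation}
Amplitudes are always complex numbers, so an equation containing $\epsilon$ stands for its two coefficients. Both kinematic spaces have dimension $N(N-3)/2$. Codimensions refer to these spaces, with no Gram conditions imposed.

For disjoint sets $S,T$ write
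\[
w_S=\prod_{i<j\in S}w_{ij},\qquad w_{S,T}=\prod_{i\in S,\,j\in T}w_{ij},
\]
and let $s_S$, $s_{S,T}$ be the corresponding sums. By \eqref{cons}, $w_S^2\,w_{S,S^c}=1$. A \emph{channel} is a set with $2\le|S|\le N-2$. It is \emph{resonant} if $w_S^2=1$, and then so is $S^c$. Two channels $S,X$ are \emph{compatible} if one of $S,S^c$ is disjoint from one of $X,X^c$.

An ordering is a word without repeated letters. We write $u^T$ for the reversed word and $\Sh(\beta,\alpha)$ for the set of shuffles of two words. For words $\beta$ on $S$ and $\alpha$ on $T$, and a function $a$ on the orderings of $S\cup T$, put
\begin{equation}\label{U}
\cU_a(\beta;\alpha)=\sum_{\sigma\in\Sh(\beta,\alpha)}\varphi_{S,T}(\sigma)\,a(\sigma),\qquad
\varphi_{S,T}(\sigma)=\prod_{\substack{i\in S,\ j\in T\\ j\text{ before }i}}w_{ij}.
\end{equation}
Here $\varphi$ is the momentum kernel of \cite{MDC}. We call $a$ \emph{primitive} if \eqref{U} vanishes for all nonempty $\beta,\alpha$.

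From now on $A$ is a cyclically symmetric function on the orderings of $[N]$. For $a(\sigma)=A(\sigma r)$ we write \eqref{U} as $\cU(\beta;\alpha|r)$. The generalized $U(1)$-like decoupling identities are
\begin{equation}\label{full}
\cU(\beta;\alpha|r)=0\qquad\text{for all $r$ and all nonempty }\beta,\alpha .
\end{equation}
The KK--BCJ relations are
\begin{equation}\label{KKBCJ}
\cV(\beta;\alpha|r)\equiv A(\beta^T\alpha\, r)-(-1)^{|S|}w_S\!\!\sum_{\sigma\in\Sh(\beta,\alpha),\ \sigma_1=\alpha_1}\!\!\varphi_{S,T}(\sigma)A(\sigma r)=0 .
\end{equation}
Sorting shuffles by their first letter gives the identity of \cite{MDC}
\[
\cV(\beta;\alpha|r)-\cV(\beta_2\beta_3\cdots;\beta_1\alpha|r)=(-1)^{|S|-1}w_S\,\cU(\beta;\alpha|r).
\]
Its coefficients are invertible, so \eqref{full} and \eqref{KKBCJ} are equivalent at every point. Since $\varphi_{S,T}\varphi_{T,S}=w_{S,T}$, they are also invariant under $w\to w^{-1}$. Their even and odd parts under this map are the KK and the BCJ relations. Hence the complete system is cyclic symmetry together with \eqref{full}.

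A set of relations \emph{generates} the complete system at a point if each of its solutions there solves \eqref{full}. Equivalently, the two sets of relations have the same linear span.

\subsection{Some properties of the relations}

{\bf (i) Reversal.} Replacing $A(u)$ by $A(u^T)$ turns $\cU(\beta;\alpha|r)$ into $\cU(\alpha^T;\beta^T|r)$.

{\bf (ii) Reflection.} For any function $a$ on the orderings $u=u_1\cdots u_n$ of a set $I$,
\begin{equation}\label{tel}
a(u)+(-1)^nw_I\,a(u^T)=\sum_{k=1}^{n-1}(-1)^{k-1}w_{\{u_1,\dots,u_k\}}\,\cU_a(u_k\cdots u_1;u_{k+1}\cdots u_n).
\end{equation}
This telescoping sum is also used in \cite{MDC}. To check it, weight each word by the product of $w_{ij}$ over the pairs that it orders differently from $u$. Let $c_k$ be the weighted sum of $a$ over the words $u_k\sigma$ with $\sigma\in\Sh(u_{k-1}\cdots u_1,u_{k+1}\cdots u_n)$. The $k$-th term is $(-1)^{k-1}(c_k+c_{k+1})$, while $c_1=a(u)$ and $c_n=w_Ia(u^T)$.

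In particular \eqref{full} implies the reflection relation
\begin{equation}\label{refl}
A(u)=(-1)^Nw_{[N]}A(u^T),\qquad w_{[N]}=\pm1 .
\end{equation}
Applying \eqref{tel} twice also shows that a nonzero primitive function on $I$ forces $w_I^2=1$.

{\bf (iii) Changing the last leg.} Let $\cB^+$ be the family of letter sets of those $\beta$ that occur in some nonzero $\cU(\beta;\alpha|r)$, with $\beta,\alpha$ nonempty. Define $\cB^-$ in the same way using $\alpha$. By (i), reversal exchanges the two families. For a word $\beta$ on $S$ and a word $\alpha r$ on $S^c$, write $Y(\beta;\alpha r)=\cU(\beta;\alpha|r)$.

\begin{lemma}\label{rot}
If $1\le|S|\le N-2$ and no proper subset of $S$ lies in $\cB^+$, then
\begin{equation}\label{roteq}
Y(\beta;c\,\delta)=w_{S,c}\,Y(\beta;\delta\, c)
\end{equation}
for every word $c\,\delta$ on $S^c$.
\end{lemma}

\begin{proof}
We use the idea behind cyclic derivatives \cite{RSS} and evaluate one sum in two ways. The sum is $\sum\varphi_{S,S^c}(\sigma)A(\sigma)$ over $\sigma\in\Sh(\beta,c\,\delta)$. Write $\beta=\beta'i=j\beta''$. Sorting by the last letter of $\sigma$ gives
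\[
Y(\beta;c\,\delta)+w_{i,S^c}\,\cU(\beta';c\,\delta|i).
\]
Sorting by the first letter and using cyclic symmetry gives
\[
w_{S,c}Y(\beta;\delta\, c)+\cU(\beta'';c\,\delta|j).
\]
If $|S|\ge2$, the second terms vanish by hypothesis. If $|S|=1$, they both equal $A(c\,\delta\, i)$ by \eqref{cons}.
\end{proof}

\begin{lemma}\label{min}
Let $S$ be an inclusion-minimal member of $\cB^+$.
\begin{itemize}
\item[(a)] For every $r\notin S$, some $\cU(\beta;\alpha|r)$ with $\beta$ a word on $S$ is nonzero.
\item[(b)] $S$ is a single leg or a resonant channel.
\end{itemize}
The same holds for $\cB^-$, with $\beta$ and $\alpha$ exchanged.
\end{lemma}

\begin{proof}
By \eqref{roteq} we can rotate any leg of $S^c$ to the last position, which gives (a). A full rotation gives
\begin{equation}\label{fullrot}
(w_{S,S^c}-1)Y=0 .
\end{equation}
In string theory this proves (b). The field theory case of (b) is proved in section~\ref{s3f}. The statement for $\cB^-$ follows by reversal.
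\end{proof}

Part (a) shows that it suffices to impose \eqref{full} for one leg $r$. If we do so, every minimal member of $\cB^\pm$ contains $r$, and hence so does every member. A nonzero $\cU$ would give a member of $\cB^+$ disjoint from a member of $\cB^-$, which is impossible. Therefore
\begin{equation}\label{oneroot}
\{\text{solutions of the complete system}\}\cong\{\text{primitive functions on }[N]\setminus r\}.
\end{equation}

\subsection{The fundamental relations}

Fix a leg $b$ and a cyclic order $c_1\cdots c_{N-1}$ of the others. Let $A_k$ be the amplitude with $b$ inserted after $c_k$, where $c_0=c_{N-1}$, and let $x_k=w_{b,\{c_1,\dots,c_k\}}$. The cases $\beta=b$ and $\alpha=b$ of \eqref{full} are
\begin{equation}\label{fund}
\sum_{k=0}^{N-2}x_kA_k=0,\qquad \sum_{k=0}^{N-2}x_k^{-1}A_k=0 .
\end{equation}
Changing the starting point only rescales these equations. We call them the \emph{fundamental relations of $b$}.

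In string theory, the fundamental KK and BCJ relations with starting point $j$ have coefficients $x_k/x_j+x_j/x_k$ and $x_k/x_j-x_j/x_k$ respectively. Two consecutive relations of the same kind are obtained from \eqref{fund} by a matrix of determinant $\pm(w_{bc}-w_{bc}^{-1})$, where $c=c_{j+1}$. So either kind is equivalent to \eqref{fund} if $b$ is not soft. If $b$ is soft then $x_k=\pm1$. The KK relations are then still equivalent to \eqref{fund}, and the BCJ relations are empty.

In field theory, \eqref{fund} consists of $U(1)$ decoupling and a fundamental BCJ relation. Two consecutive BCJ relations differ by $s_{bc}$ times the decoupling identity. So they are again equivalent to \eqref{fund} unless $b$ is soft.

For $J\subseteq[N]$, let the \emph{$J$-system} be cyclic symmetry together with the fundamental relations of the legs in $J$. The primary relations are the $J$-system with $J=[N]$ for the KK choice, and with $J$ the set of non-soft legs for the BCJ choice.

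\section{Generating the KK and BCJ relations at resonant kinematics}\label{s3}

\subsection{Examples}

{\bf Three resonant pairs.} Take $N=6$ in field theory, with $s_{12}=s_{34}=s_{56}=0$. Let $A(u)$ be the coefficient of the cyclic word $u$ in
\[
\mathrm{Tr}\big([T^1,T^2]\,[T^3,T^4]\,[T^5,T^6]\big).
\]
In a fundamental relation of leg $1$, only the two positions next to leg $2$ can contribute. The two amplitudes are opposite. Their coefficients are equal because $s_{12}=0$, so the relation holds. The other legs behave in the same way. However, $A(123456)=1$ and $A(654321)=0$. The primary relations therefore do not even imply \eqref{refl} at this point.

{\bf Roots of unity.} Take $N=2h+1$ in string theory, with $h$ prime. Let all $w_{ij}$ equal a primitive $h$-th root of unity $\zeta$, and let $A\equiv1$. Then $\cU(\beta;\alpha|r)$ is the Gaussian binomial $\binom{2h}{|\beta|}_\zeta$. It equals $2$ for $|\beta|=h$ and vanishes for the other nonempty $\beta,\alpha$. So the primary relations hold and \eqref{full} fails. A resonant channel has at least $h$ legs here, so no three are disjoint. The exceptional set in Theorem~\ref{T1}(b) therefore cannot be omitted.

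\subsection{General discussion}

Call a set \emph{unprotected} if it is a resonant channel or a single leg outside $J$. An \emph{obstruction} is a nonempty family $\cF$ of unprotected sets with the following property:
\begin{equation}\label{obs}
\text{for all $S\in\cF$ and $r\notin S$, some member of $\cF$ is disjoint from }S\cup\{r\}.
\end{equation}
Three pairwise disjoint unprotected sets form an obstruction.

\begin{proposition}\label{P1}
If $A$ solves the $J$-system but not the complete system, then the minimal members of $\cB^+$ and of $\cB^-$ together form an obstruction. In particular, the $J$-system generates the complete system at every point without an obstruction.
\end{proposition}

\begin{proof}
The families $\cB^\pm$ are nonempty and contain no single leg of $J$. By Lemma~\ref{min}(b), their minimal members are unprotected. Let $S$ be minimal in $\cB^+$ and $r\notin S$. By Lemma~\ref{min}(a), the set $[N]\setminus(S\cup r)$ lies in $\cB^-$. It therefore contains a minimal member of $\cB^-$. The same argument applies with the two families exchanged.
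\end{proof}

For the converse we use the fact that the complete system has a nonzero solution at every point with $N\ge3$. This is proved in section~\ref{s4}, independently of the present section. In string theory it also follows from \cite{Kh}.

\begin{proposition}\label{P2}
If three unprotected sets are pairwise disjoint, the $J$-system does not generate the complete system. If four are pairwise disjoint, it does not do so even together with \eqref{refl}.
\end{proposition}

\begin{proof}
Call the sets $S_1,\dots,S_k$, with $k=3$ or $4$. Each carries a nonzero primitive function $p_a$. This is trivial for a single leg. For a resonant $S_a$, add an auxiliary leg $*$ with $w_{i*}=w_{i,S_a\setminus i}^{-1}$. Then \eqref{cons} holds on $S_a\cup *$, and we apply \eqref{oneroot} to a nonzero solution.

Contract each $S_a$ to one composite leg, multiplying the $w_{ij}$ accordingly. Since $w_{S_a,S_a^c}=1$, this gives a kinematic point with fewer legs. Take a nonzero solution $\bar A$ of its complete system. Choose a cyclic order of the composite legs on which $\bar A$ is not identically zero, and label it $S_1,\dots,S_k$. Set $\bar A$ to zero on all the other cyclic orders of these legs. The fundamental relations of the remaining legs still hold, because they preserve that order. Now define
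\[
A(u)=\bar A(\bar u)\prod_a p_a(u|_{S_a})
\]
if every $S_a$ occupies an arc of the cyclic word $u$, and $A(u)=0$ otherwise. Here $\bar u$ is the contracted word, and $u|_{S_a}$ is read along the arc.

For a leg outside the $S_a$, the relations \eqref{fund} reduce to those of $\bar A$. For a leg $b$ in a channel $S_a$, only the positions in or next to the arc $S_a\setminus b$ contribute. The sums are then multiples of $\cU_{p_a}(b;\cdot)$ and $\cU_{p_a}(\cdot\,;b)$, which vanish. So $A$ is a nonzero solution of the $J$-system. Its support is disjoint from its mirror image, so it violates \eqref{refl}.

For $k=4$, the function $A(u)+(-1)^Nw_{[N]}A(u^T)$ is nonzero and satisfies both the $J$-system and \eqref{refl}. Choose $r\in S_1$ and $r'\in S_3$. This function vanishes whenever $r$ and $r'$ are adjacent. By \eqref{KKBCJ}, a solution of the complete system with that property is zero.
\end{proof}

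This proves the failure statements in Theorem~\ref{T1}(a) and (c). As a by-product, at a point with no resonance the fundamental relations of any $N-2$ legs suffice, and those of $N-3$ legs do not.

\subsection{The codimension of the exceptional set}

In both theories, $k$ channels with linearly independent invariants $s_S$ are simultaneously resonant in codimension $k$. To test independence we use the four-leg kinematics
\begin{equation}\label{test}
s_{ab}=s_{ce}=1,\qquad s_{ac}=s_{be}=-1,\qquad\text{all other }s_{ij}=0 .
\end{equation}
On it, $s_X$ equals $1$ if $X$ splits the four legs as $ab|ce$. It equals $-1$ for the split $ac|be$ and $0$ otherwise.

\begin{lemma}\label{comp}
The invariants of pairwise compatible channels, distinct up to complements, are linearly independent. Their span contains the invariant of no other channel.
\end{lemma}

\begin{proof}
The channels are the internal edges of a tree. For each edge there are four legs that this edge, and no other, splits into two pairs. So \eqref{test} proves independence. If a further channel $X$ is compatible with all the edges, apply this to the enlarged family. Otherwise choose four legs that $X$ splits as $ab|ce$ and some edge splits as $ae|bc$. No edge splits them as $ab|ce$ or $ac|be$. Hence \eqref{test} annihilates the invariants of all the edges, but not $s_X$.
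\end{proof}

\begin{lemma}\label{four}
Let $\cF$ be an obstruction consisting of channels, no three of them pairwise disjoint. Then its members are not pairwise compatible, and four of them have independent invariants.
\end{lemma}

\begin{proof}
Fix $S\in\cF$. The members contained in $S^c$ intersect pairwise, and by \eqref{obs} they have no common leg. If they were pairwise compatible, they would form a chain and would have a common leg. This proves the first claim.

Take a minimal subfamily $X_1,\dots,X_m\subseteq S^c$ with empty intersection. Then $m\ge3$, and there are legs $x_1,x_2,x_3\in S^c$ with $x_i\in X_j$ exactly when $i\ne j$. Pick $y\in S$. By \eqref{obs}, some $X\in\cF$ is disjoint from $X_1\cup\{y\}$. It must meet $S$, since otherwise $S,X_1,X$ would be pairwise disjoint. Let $y'\in X\cap S$.

On kinematics supported on the five legs $x_1,x_2,x_3,y,y'$, the invariants of $X_1,X_2,X_3$ reduce to $s_{x_2x_3},s_{x_1x_3},s_{x_1x_2}$. These are independent. Next choose $a\in X\setminus y'$ and $b\in X_1$, and consider the four-leg kinematics
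\[
s_{y'a}=s_{yb}=1,\qquad s_{y'b}=s_{ya}=-1 .
\]
The invariants of $X_1,X_2,X_3$ vanish on it, because these sets avoid $y$ and $y'$. On the other hand $s_X=1$.
\end{proof}

By Lemma~\ref{comp}, the loci in Theorem~\ref{T1}(a) have codimension three, and those in (c) have codimension four. The soft loci have codimension $N-2\ge4$. They contain no point with pairwise compatible resonant channels, since $\{b,i\}$ and $\{b,j\}$ are incompatible. Away from the soft loci $J=[N]$, so Proposition~\ref{P1} and Lemma~\ref{four} prove Theorem~\ref{T1}(b).

For example, take a generic point at which all propagators of a cubic diagram are resonant. By Lemma~\ref{comp} there is no other resonance. The primary relations generate the complete system there exactly when the diagram is a half-ladder.

\subsection{Adding the reflection relation}

We now finish Theorem~\ref{T1}(c). By part (b) and Lemma~\ref{comp}, it suffices to treat a point whose only resonant channels are three disjoint sets $S_1,S_2,S_3$ and their complements. Here $J=[N]$. Suppose that $A$ satisfies the primary relations and \eqref{refl}, but not \eqref{full}.

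The obstruction of Proposition~\ref{P1} cannot contain $S_a^c$, because no resonant channel is a proper subset of $S_a$. So every member of $\cB^\pm$ contains some $S_a$. We may assume that $S_1$ is minimal in $\cB^+$. Let $\beta$ be a word on $S_1$. We claim that
\begin{equation}\label{claim}
Y(\beta;\gamma\,x\,\delta\,r)=0
\end{equation}
whenever $x\in S_2$, $r\in S_3$, and the letters of $\gamma$ lie outside $S_1\cup S_2\cup S_3$.

For empty $\gamma$, apply \eqref{tel} to $a=A(\cdot\,r)$ and $u=\beta^Tx\,\delta$. The left side vanishes by \eqref{refl}. The terms with $k<|S_1|$ vanish by minimality. In the terms with $k>|S_1|$, the second word contains none of the $S_a$, so they vanish as well. The remaining term is a unit multiple of $Y(\beta;x\,\delta\,r)$.

Now let $\gamma$ be nonempty, with letter set $G$, and let $T$ be the letter set of $x\delta$. Since $G\notin\cB^-$, we have $\cU(\tau;\gamma|r)=0$ for every $\tau\in\Sh(\beta,x\delta)$. Multiply by $\varphi_{S_1,T}(\tau)$ and sum over $\tau$. Using $\varphi_{S_1,T}\,\varphi_{S_1\cup T,G}=\varphi_{T,G}\,\varphi_{S_1,T\cup G}$, we obtain
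\[
\sum_{\sigma\in\Sh(x\delta,\gamma)}\varphi_{T,G}(\sigma)\,Y(\beta;\sigma r)=0 .
\]
Every $\sigma$ other than $\gamma x\delta$ has fewer letters before $x$. So \eqref{claim} follows by induction on the length of $\gamma$.

Every word on $S_1^c$ has a rotation of the form in \eqref{claim}. Lemma~\ref{rot} then gives $Y=0$, which contradicts $S_1\in\cB^+$.

\subsection{Field theory limits}\label{s3f}

The preceding arguments divide only by products of the $w_{ij}$, so they hold with \eqref{eps}. The one exception is Lemma~\ref{min}(b). Write $Y=Y^0+\epsilon Y^1$ for a minimal $S$ with $|S|\ge2$. Equation \eqref{fullrot} only says that $s_SY^0=0$. This is enough if $Y^0\ne0$.

Otherwise fix a word $\alpha r$ for which $p(\beta)=Y^1(\beta;\alpha r)$ is not identically zero. We show that $p$ is primitive. Then $s_S=0$ by property (ii). The computation is a form of the Jacobi identity for the BCJ bracket studied in \cite{FMM}.

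Let $S=S'\sqcup S''$, with nonempty words $\beta',\beta''$ on the two parts, and let $T$ be the letter set of $\alpha$. Label these three sets by $1,2,T$, and write $\varphi_{XZ}=1+\epsilon\,\xi_{XZ}$ for any two of them. Let $\langle f\rangle$ be the sum of $f(\sigma)A(\sigma r)$ over all shuffles $\sigma$ of the three words. Then
\begin{equation}\label{Up}
\cU_p(\beta';\beta'')=\big\langle(1+\epsilon\,\xi_{12})(\xi_{1T}+\xi_{2T})\big\rangle .
\end{equation}
By minimality, $\cU(\beta';\tau|r)=0$ for each $\tau\in\Sh(\beta'',\alpha)$. Multiply by $\xi_{2T}(\tau)$ and sum. Then do the same with $1$ and $2$ exchanged. This gives
\[
\langle\xi_{2T}\rangle=\langle(\xi_{12}+\xi_{1T})\xi_{2T}\rangle=0,\qquad
\langle\xi_{1T}\rangle=\langle(\xi_{21}+\xi_{2T})\xi_{1T}\rangle=0 .
\]
Subtracting the quadratic equations and using $\xi_{21}=s_{S',S''}-\xi_{12}$, we find $\langle\xi_{12}(\xi_{1T}+\xi_{2T})\rangle=0$. Both coefficients of \eqref{Up} therefore vanish. This completes the proof of Theorem~\ref{T1}.

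\section{The minimal basis at resonant kinematics}\label{s4}

Let $\nu$ be the dimension of the solution space of the complete system. Put $d=N-3$ and $\cM=M_{0,N}$. We treat string theory first.

\subsection{Examples}

{\bf Four points.} Here $\nu=1$ unless all three channels are resonant, in which case $\nu=2$. The exceptional set has codimension $2=N-2$, and every leg is soft on it.

{\bf Eight points.} Identify seven of the legs with the points of the Fano plane, and make its seven lines resonant. Each pair of these legs lies on exactly one line. So the seven invariants sum to zero, and the criteria of \cite{Kh,CDO,Xie} do not apply. The locus has codimension $6=N-2$, but its generic point has no soft leg. Theorem~\ref{T2} shows that $\nu=5!$ there.

\subsection{The solutions as twisted cohomology}

Fix a leg $r$, and put $I=[N]\setminus r$ and $n=N-1$. Let $X$ be the space of distinct points $z_i\in\bC$, $i\in I$. Write $w_{ij}=e^{-i\pi\lambda_{ij}}$, and let $L_w$ be the local system spanned by the branches of $\prod_{i<j}(z_i-z_j)^{\lambda_{ij}}$. We have $X\cong\bC\times\bC^*\times\cM$. Since $w_I^2=1$, the local system is pulled back from $\cM$. The map $w\mapsto L_w$ is a finite covering of the torus $\mathrm{Char}(\cM)$ of rank-one local systems. We need the identity
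\begin{equation}\label{coh}
\nu(w)=\dim H^{n-1}(X,L_w)=\dim H^d(\cM,L_w).
\end{equation}
It is an instance of the known description of configuration spaces by quantum shuffles \cite{ETW,KS}. We recall the argument because it must hold at resonant points too.

Decompose $X$ into cells by grouping the points with equal real part and ordering each group by imaginary part. The smallest cells have dimension $n+1$ and are labelled by words $\sigma$ on $I$. The cells of dimension $n+2$ are labelled by pairs $(\beta,\alpha)$, with the group $S$ of $\beta$ to the left of the group $T$ of $\alpha$. Trivialize $L_w$ using $|z_i-z_j|^{\lambda_{ij}}$ within a group, and the principal branch of $(z_j-z_i)^{\lambda_{ij}}$ for $i\in S$, $j\in T$. As the two groups merge, the latter factor acquires the phase $e^{i\pi\lambda_{ij}/2}$, times $w_{ij}$ if $j$ is below $i$.

Orient all the smallest cells by one orientation of the linear space containing them. The boundary of $(\beta,\alpha)$ is then a nonzero constant times $\sum_{\sigma\in\Sh(\beta,\alpha)}\varphi_{S,T}(\sigma)\,\sigma$. So the Borel--Moore homology in degree $n+1$ is dual to the space of primitive functions. Poincar\'e duality and \eqref{oneroot} give the first equality in \eqref{coh}. The second follows from the K\"unneth formula, since $\cM$ is affine of dimension $d=n-2$.

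The Euler characteristic of $\cM$ is $(-1)^d\,d!$. Hence $\nu(w)=d!$ unless $L_w$ belongs to
\[
V=\{L:\ H^p(\cM,L)\ne0\text{ for some }p<d\}.
\]
Let $\Theta_b\subset\mathrm{Char}(\cM)$ consist of the local systems pulled back along the map $\pi_b$ that forgets leg $b$. It is a subtorus of codimension $N-2$, and its preimage in kinematic space is the soft locus of $b$.

\begin{proposition}\label{P3}
For $N\ge4$, every irreducible component of $V$ has codimension at least $N-2$. For $N\ge5$, the components of codimension $N-2$ are exactly $\Theta_1,\dots,\Theta_N$.
\end{proposition}

\subsection{Tangent vectors of the moduli space}

The differences $z_i-z_j$, up to a common scale, embed $\cM$ in a torus $\bT$ of dimension $N(N-3)/2$. This embedding is an isomorphism on $H_1$. The Lie algebra $\ft$ of $\bT$ is dual to the space of logarithmic one-forms on $\cM$, which is spanned by the $d\log$ of cross-ratios. A tangent vector $v$ at $z$ defines $g(z,v)\in\ft$ by evaluating these forms on $v$. For a set $E$ of legs, forgetting the other legs gives a projection $\ft\to\ft_E$.

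\begin{lemma}\label{gauss}
The map $g$ is injective on nonzero tangent vectors. More precisely, suppose that the cross-ratio $\chi_Q$ of a set $Q$ of four legs satisfies $d\chi_Q(v)\neq0$. Then $(z,v)$ is determined by the projections of $g(z,v)$ to $\ft_Q$ and to the $\ft_{Q\cup l}$, $l\notin Q$.
\end{lemma}

\begin{proof}
For any cross-ratio $\chi$, the vector $g(z,v)$ gives the two numbers $d\chi(v)/\chi$ and $-d\chi(v)/(1-\chi)$. They show whether $d\chi(v)$ vanishes. If it does not, they determine both $\chi$ and $d\chi(v)$.

Let $Q=\{1,2,3,4\}$ and hold $z_1,z_2,z_3$ fixed. Then $z_4$ and $v_4\ne0$ are determined. For $l\notin Q$, the cross-ratio $\chi_{123l}$ shows whether $v_l=0$. If $v_l\ne0$, it determines $z_l$ and $v_l$. If $v_l=0$, exactly one of the legs $1,2,4,l$ moves. Then $d\chi_{124l}(v)\ne0$, and $\chi_{124l}$ determines $z_l$. Finally, every $v\ne0$ admits such a $Q$, and $Q$ can be read off from $g(z,v)$.
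\end{proof}

Maps of this type are used in \cite{Deb} to study ample cotangent bundles on subvarieties of abelian varieties. Here injectivity will give the codimension bound.

\subsection{General proof}

We use three published results.
\begin{itemize}
\item[(A)] $V$ is a finite union of translates of subtori of $\mathrm{Char}(\cM)$ \cite{Ar,BW}.
\item[(B)] Let $K$ be a constructible complex on a complex torus with $\dim\mathrm{supp}\,\mathcal H^j(K)\le-j$ for all $j$. Then $H_c^j(K\otimes L')=0$ for all $j>0$ and generic rank-one $L'$. This is generic vanishing \cite{GL}; see \cite[section 4]{LMW} for this form.
\item[(C)] A two-dimensional space of logarithmic one-forms on $M_{0,5}$ with vanishing wedge products is one of the five pull-backs of $H^1(M_{0,4})$. These planes are the components of the first resonance variety \cite{Falk,CS}.
\end{itemize}

{\bf The bound.} By (A), a component of $V$ has the form $\rho\otimes f^*\mathrm{Char}(\bT/G)$. Here $G\subseteq\bT$ is a subtorus and $f:\cM\to\bT/G$ is the induced map. The codimension of the component is $\dim\Lambda$, where $\Lambda=\mathrm{Lie}\,G$.

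Let $Z_k$ be the set of points of $\bT/G$ whose fibre has dimension $k$. Suppose that $f$ is semismall, that is, $\dim Z_k+2k\le d$ for all $k$. The stalks of $K=Rf_!(\rho^{-1})[d]$ are compactly supported cohomology groups of the fibres. Over $Z_k$, therefore, $\mathcal H^j(K)$ vanishes unless $j+d\le2k$. So $K$ satisfies the hypothesis of (B). The projection formula then gives
\[
H_c^q(\cM,\rho^{-1}\otimes f^*L')=0\qquad\text{for $q>d$ and generic $L'$}.
\]
By Poincar\'e duality, a generic point of our component is not in $V$, which is a contradiction. This use of semismallness follows \cite{LMW}.

Hence $\dim Z_k+2k\ge d+1$ for some $k\ge1$. Choose a smooth irreducible locally closed subset $F\subseteq f^{-1}(Z_k)$ of dimension $\dim Z_k+k$, on which the kernel of $d(f|_F)$ has constant rank $k$. Let $\Gamma$ be the set of nonzero vectors in this kernel bundle. It is irreducible, and Lemma~\ref{gauss} maps it injectively into $\Lambda$. Thus
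\begin{equation}\label{bound}
\dim\Lambda\ge\dim\Gamma=\dim Z_k+2k\ge N-2 .
\end{equation}

{\bf The case of equality.} Suppose that $N\ge5$ and $\dim\Lambda=N-2$. Then $g(\Gamma)$ is dense in $\Lambda$. After passing to a dense open subset of $\Gamma$, we may assume that $d\chi_Q(v)\ne0$ on $\Gamma$ for $Q=\{1,2,3,4\}$. The vectors are tangent to $F$, so $\chi_Q$ is not constant on $F$. Consequently $\Lambda$ projects onto the plane $\ft_Q$.

For $l\notin Q$, let $\Lambda_l$ be the image of $\Lambda$ in $\ft_{Q\cup l}$, and let $\Gamma_l$ be the image of $\Gamma$ in the tangent bundle of $M_{0,5}$. Since $g(\Gamma_l)$ is dense in $\Lambda_l$, Lemma~\ref{gauss} gives $\dim\Lambda_l=\dim\Gamma_l\le4$. If this dimension were four, $\Gamma_l$ would be dense in the tangent bundle. No nonzero form could then annihilate $\Lambda_l$, so $\dim\Lambda_l$ would be five. Hence $\dim\Lambda_l\le3$.

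By Lemma~\ref{gauss}, the linear map from $\Lambda$ to the fibre product of the $\Lambda_l$ over $\ft_Q$ is injective on a dense constructible set. It is therefore injective. The fibre product has dimension
\[
2+\sum_{l\notin Q}(\dim\Lambda_l-2)\le N-2 .
\]
So every $\Lambda_l$ has dimension three, and $\Lambda$ is the whole fibre product.

The image of $F$ in $M_{0,5}$ is dense, since the tangent vectors of a curve form only a two-dimensional set. The annihilator of $\Lambda_l$ is thus a plane of one-forms that all vanish on a common nonzero vector at a generic point. Their wedge products vanish. By (C), there is a leg $b_l\in Q\cup l$ such that $\Lambda_l$ is the kernel of the projection that forgets $b_l$. Moreover $b_l\in Q$, because $\Lambda_l$ projects onto $\ft_Q$.

We claim that all the $b_l$ coincide. Otherwise relabel so that $b_5=1$ and $b_6=2$. Fix $z_3=0$ and $z_4=\infty$, and use the remaining scaling to hold $z_2$ fixed. Every vector of $\Gamma$ keeps $z_5/z_2$ and $z_6/z_1$ stationary. On the first six legs it is therefore
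\[
v_2=v_5=0,\qquad v_1=\kappa z_1,\qquad v_6=\kappa z_6
\]
for some $\kappa$. These vectors form a line bundle over $M_{0,6}$, of total dimension four. The image $\Lambda'$ of $\Lambda$ in $\ft_{Q\cup\{5,6\}}$ thus has dimension at most four. It also maps onto the four-dimensional fibre product of $\Lambda_5$ and $\Lambda_6$. So $\dim\Lambda'=4$, and the image of $\Gamma$ is dense in the line bundle.

Now evaluate on $v$ the logarithmic derivatives of $z_1$, $z_1-z_2$, $z_1-z_5$, $z_6-z_2$ and $z_6-z_5$, each divided by $z_2$. We get five linear functions on $\Lambda'$:
\[
\kappa,\qquad \frac{\kappa z_1}{z_1-z_2},\qquad\frac{\kappa z_1}{z_1-z_5},\qquad\frac{\kappa z_6}{z_6-z_2},\qquad\frac{\kappa z_6}{z_6-z_5}.
\]
They are linearly independent, because the last four have different poles. This contradicts $\dim\Lambda'=4$ and proves the claim.

Write $b$ for the common value of the $b_l$. If the three legs of $Q\setminus b$ are held fixed, the vectors of $\Gamma$ move only leg $b$. So $\Lambda$ lies in the kernel of $\ft\to\ft_{[N]\setminus b}$. This kernel has dimension $N-2$, so the two spaces are equal. The component is therefore $\rho\otimes\Theta_b$, and $f$ is $\pi_b$ followed by the embedding of $M_{0,N-1}$ in its torus.

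Suppose that $\rho\notin\Theta_b$. Then $\rho$ is nontrivial on the fibres of $\pi_b$, and their compactly supported cohomology is concentrated in degree one. The complex $K$ is a local system on $M_{0,N-1}$ placed in degree $1-d$. It satisfies the hypothesis of (B), which gives the same contradiction as before. So the component is $\Theta_b$.

{\bf The soft loci.} By \eqref{bound}, $\nu=d!$ on a dense set. The dimension of a kernel is upper semicontinuous, so $\nu\ge d!$ everywhere. For $N=3$ the space $\cM$ is a point, and $\nu=1$ by \eqref{coh}.

A fibre of $\pi_b$ is a sphere with $N-1$ punctures. Its first cohomology forms a constant local system of rank $N-2$ on the base. The Leray spectral sequence gives
\[
\dim H^d(\cM,\pi_b^*L')=(N-2)\dim H^{d-1}(M_{0,N-1},L')\ge(N-2)(N-4)!>(N-3)! .
\]
So $\nu$ jumps on every soft locus, and $\Theta_b\subseteq V$. This proves Proposition~\ref{P3}, and Theorem~\ref{T2} in string theory.

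\subsection{Field theory limits}

Semicontinuity as $\alpha'\to0$ compares the two theories in only one direction, so we identify the field theory count directly. Let $\mathcal A^\bullet$ be the algebra generated by the forms $d\log(z_i-z_j)$ on $X$, and put $\omega_s=\sum_{i<j}s_{ij}\,d\log(z_i-z_j)$.

For a word $\sigma$ on $I$, let $z_\sigma=\prod_k(z_{\sigma_k}-z_{\sigma_{k+1}})$. We use a partial-fraction identity of the type found by Greene \cite{Gr}. For a directed forest on $I$,
\begin{equation}\label{tree}
\sum_{\sigma\text{ respecting the arrows}}\frac1{z_\sigma}=
\begin{cases}\prod_{i\to j}(z_i-z_j)^{-1}&\text{for a tree},\\ 0&\text{otherwise}.\end{cases}
\end{equation}
It follows by induction, removing a leaf or an isolated vertex $l$. Inserting $l$ between $a$ and $c$ multiplies $1/z_\sigma$ by $(z_a-z_l)^{-1}-(z_c-z_l)^{-1}$, so the sum over its allowed positions telescopes.

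Let $\Omega$ be the constant volume form on $\bC^I$ modulo translations. By \eqref{tree}, the map $\sigma\mapsto\Omega/z_\sigma$ is onto $\mathcal A^{n-1}$ and annihilates all shuffle sums. The space $\mathcal A^{n-1}$ has dimension $(n-1)!$. By the KK relations, the quotient of the span of words by shuffle sums has at most this dimension. So these two spaces are isomorphic.

Again by \eqref{tree}, $\mathcal A^{n-2}$ is spanned by the products of two such forms, one for a word $\beta$ on $S$ and one for a word $\alpha$ on $T=I\setminus S$. Wedging this product with $\omega_s$ gives, up to sign,
\[
\sum_{i\in S,\,j\in T}\frac{s_{ij}\,\Omega}{z_\beta\, z_\alpha\,(z_j-z_i)}=\sum_{\sigma\in\Sh(\beta,\alpha)}\xi_{S,T}(\sigma)\,\frac{\Omega}{z_\sigma},
\]
where $\varphi_{S,T}=1+\epsilon\,\xi_{S,T}$. The right side is the combination of orderings in the $\epsilon$ coefficient of \eqref{U}. Thus the field theory count is $\dim H^{n-1}(\mathcal A^\bullet,\omega_s\wedge)$.

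For all sufficiently small $s$, the complex $(\mathcal A^\bullet,\omega_s\wedge)$ computes the cohomology of $X$ with coefficients in the local system with exponents $s_{ij}$ \cite{ESV,STV}. By \eqref{coh}, the field theory count at such an $s$ equals the string theory count at $w_{ij}=e^{-i\pi s_{ij}}$. This exponential map is a local isomorphism of kinematic spaces, and it preserves the soft loci. The field theory count is invariant under rescaling $s$, so the exceptional set is determined by its germ at $s=0$. Theorem~\ref{T2} follows in field theory, as does the bound $\nu\ge(N-3)!$ for all $N\geq3$.

\subsection{Spurious poles}

Take a point outside the exceptional set of Theorem~\ref{T2}. The matrix of the complete system has a nonzero minor of size $N!-(N-3)!$ there, and its rank never exceeds this size. By Cramer's rule, some $(N-3)!$ orderings form a basis whose expansion coefficients are all regular at the point. No such basis exists on a soft locus.

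If the point is also outside the exceptional set of Theorem~\ref{T1}, the minor can be chosen among the primary relations. Every KK and BCJ relation is then a combination of primary relations with coefficients regular at the point. In particular, each pole in the recursion of \cite{MDC} can be avoided at a generic point of its own hypersurface, and of any intersection of two such hypersurfaces. Where three disjoint channels are resonant, poles cannot be avoided.

\section{Conclusion}\label{s5}

For $N\ge6$, the primary relations generate all KK and BCJ relations outside a set of codimension exactly three, whose largest components are given by triples of disjoint resonant channels. Adding reflection raises the codimension to four for $N\ge8$. The minimal-basis count $(N-3)!$ holds on a larger set: it fails only in codimension $N-2$, and there exactly on the soft loci. These statements hold in both string theory and field theory.

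We have not classified the smaller components of either exceptional set. Proposition~\ref{P1} restricts them for the primary relations, and the roots-of-unity example shows that further exceptional points do occur in string theory.

\begin{thebibliography}{99}

\bibitem{KK} R.~Kleiss and H.~Kuijf, ``Multi-gluon cross-sections and five jet production at hadron colliders,'' Nucl.\ Phys.\ B {\bf 312} (1989) 616.

\bibitem{BCJ} Z.~Bern, J.~J.~M.~Carrasco and H.~Johansson, ``New relations for gauge-theory amplitudes,'' Phys.\ Rev.\ D {\bf 78} (2008) 085011 [arXiv:0805.3993].

\bibitem{BDV} N.~E.~J.~Bjerrum-Bohr, P.~H.~Damgaard and P.~Vanhove, ``Minimal basis for gauge theory amplitudes,'' Phys.\ Rev.\ Lett.\ {\bf 103} (2009) 161602 [arXiv:0907.1425].

\bibitem{St} S.~Stieberger, ``Open \& closed vs.\ pure open string disk amplitudes,'' arXiv:0907.2211.

\bibitem{FHJ} B.~Feng, R.~Huang and Y.~Jia, ``Gauge amplitude identities by on-shell recursion relation in S-matrix program,'' Phys.\ Lett.\ B {\bf 695} (2011) 350 [arXiv:1004.3417].

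\bibitem{CDF} Y.-X.~Chen, Y.-J.~Du and B.~Feng, ``A proof of the explicit minimal-basis expansion of tree amplitudes in gauge field theory,'' JHEP {\bf 1102} (2011) 112 [arXiv:1101.0009].

\bibitem{MDC} Q.~Ma, Y.-J.~Du and Y.-X.~Chen, ``On primary relations at tree-level in string theory and field theory,'' arXiv:1109.0685.

\bibitem{Miz} S.~Mizera, ``Aspects of scattering amplitudes and moduli space localization,'' arXiv:1906.02099.

\bibitem{Kh} V.~K.~Kharchenko, ``Multilinear quantum Lie operations,'' Zap.\ Nauchn.\ Sem.\ POMI {\bf 272} (2000) 321 [arXiv:math/0105106].

\bibitem{Fr} C.~Fr\o nsdal, ``$q$-Algebras and arrangements of hyperplanes,'' arXiv:math/0111310.

\bibitem{CDO} D.~C.~Cohen, A.~Dimca and P.~Orlik, ``Nonresonance conditions for arrangements,'' Ann.\ Inst.\ Fourier {\bf 53} (2003) 1883 [arXiv:math/0210409].

\bibitem{Xie} B.~Xie, ``Combinatorial nonresonance theorems for hyperplane arrangement complements,'' arXiv:2605.01408.

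\bibitem{Falk} M.~Falk, ``Arrangements and cohomology,'' Ann.\ Comb.\ {\bf 1} (1997) 135.

\bibitem{CS} D.~C.~Cohen and A.~I.~Suciu, ``Characteristic varieties of arrangements,'' Math.\ Proc.\ Cambridge Philos.\ Soc.\ {\bf 127} (1999) 33.

\bibitem{EN} A.~Edison and S.~G.~Naculich, ``Symmetric-group decomposition of SU(N) group-theory constraints on four-, five-, and six-point color-ordered amplitudes,'' arXiv:1207.5511.

\bibitem{RSS} G.-C.~Rota, B.~Sagan and P.~R.~Stein, ``A cyclic derivative in noncommutative algebra,'' J.\ Algebra {\bf 64} (1980) 54.

\bibitem{FMM} H.~Frost, C.~R.~Mafra and L.~Mason, ``A Lie bracket for the momentum kernel,'' arXiv:2012.00519.

\bibitem{ETW} J.~S.~Ellenberg, T.~Tran and C.~Westerland, ``Fox--Neuwirth--Fuks cells, quantum shuffle algebras, and Malle's conjecture for function fields,'' arXiv:1701.04541.

\bibitem{KS} M.~Kapranov and V.~Schechtman, ``Shuffle algebras and perverse sheaves,'' arXiv:1904.09325.

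\bibitem{Deb} O.~Debarre, ``Varieties with ample cotangent bundle,'' Compos.\ Math.\ {\bf 141} (2005) 1445.

\bibitem{Ar} D.~Arapura, ``Geometry of cohomology support loci for local systems I,'' J.\ Algebraic Geom.\ {\bf 6} (1997) 563.

\bibitem{BW} N.~Budur and B.~Wang, ``Cohomology jump loci of quasi-projective varieties,'' Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ {\bf 48} (2015) 227.

\bibitem{GL} O.~Gabber and F.~Loeser, ``Faisceaux pervers $\ell$-adiques sur un tore,'' Duke Math.\ J.\ {\bf 83} (1996) 501.

\bibitem{LMW} Y.~Liu, L.~Maxim and B.~Wang, ``Generic vanishing for semi-abelian varieties and integral Alexander modules,'' arXiv:1707.09806.

\bibitem{Gr} C.~Greene, ``A rational-function identity related to the Murnaghan--Nakayama formula for the characters of $S_n$,'' J.\ Algebraic Combin.\ {\bf 1} (1992) 235.

\bibitem{ESV} H.~Esnault, V.~Schechtman and E.~Viehweg, ``Cohomology of local systems on the complement of hyperplanes,'' Invent.\ Math.\ {\bf 109} (1992) 557.

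\bibitem{STV} V.~Schechtman, H.~Terao and A.~Varchenko, ``Local systems over complements of hyperplanes and the Kac--Kazhdan conditions for singular vectors,'' J.\ Pure Appl.\ Algebra {\bf 100} (1995) 93.

\end{thebibliography}
\end{document}
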